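\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\matA}{\mathbf{A}}
\newcommand{\matR}{\mathbf{R}}
\newcommand{\matG}{\mathbf{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CRS}{C_{\rm RS}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\de}{{\rm d}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mmse}{mmse}

\begin{document}

\title{A Two-Sided Lindeberg Principle for the Capacity\\ of Random CDMA Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
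\maketitle

\begin{abstract}
Korada and Montanari proved that the limiting capacity of a randomly spread CDMA system does not depend on the law of the signatures, provided their entries are i.i.d.\ with a finite sixth moment. We find the exact order of the dependence on this law. For arbitrary independent entries $A_{ij}$ of mean zero and variance one, the expected capacity of a large system with $n$ users falls short of that of random $\pm1$ signatures by an amount comparable to
$n^{-2}\sum_{i,j}\E[(A_{ij}^2-1)^2/(n+A_{ij}^2)]$.
The upper and lower bounds have no additive error, and they hold at every load and noise level. Hence $\pm1$ signatures form the unique optimal ensemble of this kind, and Lindeberg's condition is necessary and sufficient for Tanaka's formula. With a finite fourth moment the loss is of order $1/n$ for dense signatures, and of order $1/\gamma$ for sparse signatures of degree $\gamma$. Away from phase transitions we also compute the leading constant.
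\end{abstract}

\section{Introduction}

For sums of independent random variables, universality is understood in great detail. The central limit theorem says that the limit does not depend on the law of the summands. The Lindeberg--Feller theorem says exactly when this is so, and the Edgeworth expansion gives the size and the sign of the first correction. For many high-dimensional systems only the analogue of the first statement is available.

One such system is the code division multiple access (CDMA) channel with $n$ users, binary symbols and random signatures. Korada and Macris \cite{KoMa} showed that its limiting capacity is the same for all symmetric sub-Gaussian signature laws. Korada and Montanari \cite[Theorem 3]{KM} extended this to i.i.d.\ entries with a finite sixth moment, with error $O(n^{-1/2})$. The common limit had been predicted by Tanaka \cite{Tanaka}, and by Guo and Verd\'u \cite{GV} for general symbols. It was established for a range of loads in \cite{MoT,KM}, and later for all loads \cite{RP,BMDK,BKMMZ,BMMK}. The weakest hypothesis on independent entries that we know of in this line of work is that of Barbier, Krzakala, Macris, Miolane and Zdeborov\'a \cite{BKMMZ}, who assume bounded third moments.

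Korada and Montanari also proved a sparse-dense equivalence \cite[Theorem 4]{KM}. If each entry is retained with probability $\gamma/n$, then the capacity of a large system is within $O(\gamma^{-1/2})$ of the dense value. Sparse systems with $\gamma$ fixed have been studied by the replica method \cite{RS}. The rigorous comparisons just mentioned are upper bounds on a difference of capacities. They do not tell which of two ensembles is better, what the true rate is, or where universality ends.

More is known for Gaussian symbols, where the capacity is a log-determinant. Lindeberg's condition characterizes the Mar\v{c}enko--Pastur law (see \cite{Yaskov}), and the mean mutual information has a bias proportional to the fourth cumulant of the entries \cite{HLN}. Fourth moment corrections are also known for spin glasses at high temperature (see \cite{CHL}). With discrete symbols the capacity is not a spectral quantity, and the system can have a first order phase transition.

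In this paper we answer the three questions above for all loads and noise levels, including those at a phase transition. Our starting point is a form of Lindeberg's principle in which the reference matrix has $\pm1$ entries.

\subsection{Lindeberg Principle}

Let $\matA_n=\{A_{ij}\}$ be an $m\times n$ matrix with independent entries of mean zero and variance one. Let $\matR_n$ be an $m\times n$ matrix of independent uniform signs. Suppose that the third derivatives of $f:\reals^{m\times n}\to\reals$ are bounded by $L$ and that the entries have bounded third moments. Chatterjee's principle \cite{Sou06}, on which \cite{KM} is based, then gives
\[
\E f(n^{-1/2}\matR_n)-\E f(n^{-1/2}\matA_n)=O(Lm/\sqrt n).
\]
A truncated version that needs only Lindeberg's condition appears in \cite{Sou05}. We measure the distance from $\matA_n$ to $\matR_n$ by
\begin{equation}\label{eq:V}
V(\matA_n)\equiv\frac1{n^2}\sum_{i=1}^m\sum_{j=1}^n\E\Big[\frac{(A_{ij}^2-1)^2}{n+A_{ij}^2}\Big].
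\end{equation}
This number lies in $[0,2m/n]$, and it vanishes only if $\matA_n$ has the law of $\matR_n$.

\begin{theorem}[Lindeberg Principle with Sign Symmetries]\label{thm:lind}
Let $f:\reals^{m\times n}\to\reals$ be smooth, with all partial derivatives of orders $1$ to $9$, including mixed ones, bounded by $L$. Assume that $f$ is unchanged when any row or any column changes sign. Then, with $V=V(\matA_n)$,
\[
\big|\E f(n^{-1/2}\matR_n)-\E f(n^{-1/2}\matA_n)\big|\le 3L\,nV\big(1+\sqrt{mV/n}\big).
\]
\end{theorem}

If $m$ is of order $n$ and the fourth moments are bounded, this gains a factor $\sqrt n$, although the third moments need not vanish. The proof is in Section~\ref{sec:proof1}. Most of our work goes into showing that, for the CDMA capacity, the bound can be reversed.

\section{Applications}\label{sec:appl}

This section defines the model and states the results, which are proved in Section~\ref{sec:proof2}. Logarithms are natural. We work with the following class of matrices, which involves no moment beyond the second.

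\begin{definition}[Admissible Random Matrices]
An $m\times n$ random matrix $\matA_n$ is \emph{admissible} if its entries are independent, with $\E[A_{ij}]=0$ and $\E[A_{ij}^2]=1$. Their laws may depend on $i$, $j$, $m$ and $n$.
\end{definition}

\subsection{Capacity of a CDMA System}

There are $n$ users and $m$ chips. User $j$ sends a symbol $X_j$, and its signature is the $j$-th column of a matrix $M\in\reals^{m\times n}$. The receiver knows $M$ and observes
\[
Y=MX+\sigma Z,
\]
where $\sigma>0$ and $Z$ is a standard Gaussian vector. The symbols are i.i.d.\ with a symmetric law $P_X$ of variance one, supported in a bounded interval $[-b,b]$. We set
\[
\cI(M)\equiv I(X;Y),\qquad C_n(M)\equiv \cI(M)/n .
\]
For $X_j$ uniform on $\{+1,-1\}$, $C_n$ is the capacity per user studied in \cite{KM}. We scale signatures by $n^{-1/2}$. At a fixed ratio $m/n$, scaling by $m^{-1/2}$ only changes $\sigma$. The \emph{loss} of an ensemble is
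\[
\Delta(\matA_n)\equiv\E[C_n(n^{-1/2}\matR_n)]-\E[C_n(n^{-1/2}\matA_n)].
\]
Our main result determines it up to a constant factor.

\begin{theorem}[Sharp Universality of the CDMA Capacity]\label{thm:main}
Fix $P_X$, $\sigma>0$ and $\alpha_0>0$. There are constants $\kappa>0$ and $K,m_0<\infty$ such that, whenever $m_0\le m\le\alpha_0n$, every admissible $m\times n$ matrix satisfies
\[
\kappa\,V(\matA_n)\;\le\;\Delta(\matA_n)\;\le\;K\,V(\matA_n).
\]
In particular, $\matR_n$ is the only admissible ensemble that maximizes the expected capacity.
\end{theorem}

Some condition on the size of the system is needed. Take $m=1$, $n=2$, binary symbols and $\sigma\to0$. Then $\cI$ tends to $2\log 2$ for Gaussian signatures, but only to $\frac32\log2$ for $\pm1$ signatures.

Suppose the entries are copies of a fixed variable $\xi$ that is not a sign, and $m/n\to\alpha\in(0,\infty)$. If $\E\xi^4<\infty$, the loss is of exact order $1/n$. If $\mathbb P(|\xi|>x)$ is of order $x^{-\beta}$ with $2<\beta<4$, it is of exact order $n^{1-\beta/2}$.

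We next recall the value of the limit. Let $I(t)=I(X_1;\sqrt tX_1+Z_1)$, and define
\begin{equation}\label{eq:RS}
\CRS(\alpha,\sigma)\equiv\min_{\tau\in[0,1]}\Phi(\tau),\qquad
\Phi(\tau)\equiv I\Big(\frac{\alpha}{\sigma^2+\tau}\Big)+\frac\alpha2\Big[\log\Big(1+\frac\tau{\sigma^2}\Big)-\frac{\tau}{\sigma^2+\tau}\Big].
\end{equation}
The derivative $\Phi'(\tau)$ has the sign of $\tau-2I'(\alpha/(\sigma^2+\tau))$, so the minimum is attained at a critical point in $(0,1)$. If $\matG_n$ has i.i.d.\ standard Gaussian entries and $m/n\to\alpha\in(0,\infty)$, then
\begin{equation}\label{eq:gauss}
\lim_{n\to\infty}\E[C_n(n^{-1/2}\matG_n)]=\CRS(\alpha,\sigma).
\end{equation}
This is the Tanaka--Guo--Verd\'u formula. It is proved in \cite{RP} under an extra condition on $P_X$, and in \cite[Corollary 2]{BKMMZ} and \cite{BMMK} for all bounded symbols. Theorem~\ref{thm:main} does not use it. Together, the two results identify the universality class.

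\begin{corollary}[Lindeberg--Feller Theorem for CDMA]\label{cor:feller}
Let $\matA_n$ be admissible and $m/n\to\alpha\in(0,\infty)$. Then $\limsup_n\E[C_n(n^{-1/2}\matA_n)]\le\CRS(\alpha,\sigma)$. Moreover, $\E[C_n(n^{-1/2}\matA_n)]\to\CRS(\alpha,\sigma)$ if and only if
\begin{equation}\label{eq:lindcond}
\frac1{n^2}\sum_{i,j}\E\big[A_{ij}^2\,\ind_{\{|A_{ij}|>\epsilon\sqrt n\}}\big]\to0\qquad\text{for every }\epsilon>0 .
\end{equation}
In particular, convergence holds for i.i.d.\ entries with any fixed law of mean zero and variance one.
\end{corollary}

We turn to sparse signatures. As in \cite{KM}, let $\matA_n^\gamma$ be obtained from $\matA_n$ by keeping each entry independently with probability $\gamma/n$ and setting the others to zero.

\begin{corollary}[Sharp Sparse-Dense Equivalence]\label{cor:sparse}
Let the entries of $\matA_n$ be i.i.d.\ copies of $\xi$, with $\E\xi=0$ and $\E\xi^2=1$. Let $m/n\to\alpha\in(0,\infty)$. For every $\gamma>0$, all limit points of $\CRS(\alpha,\sigma)-\E[C_n(\gamma^{-1/2}\matA_n^\gamma)]$ lie between
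\[
\kappa'\,\E\Big[\frac{\xi^4}{\gamma+\xi^2}\Big]\qquad\text{and}\qquad K'\,\E\Big[\frac{\xi^4}{\gamma+\xi^2}\Big],
\]
where $\kappa',K'\in(0,\infty)$ depend only on $P_X$, $\sigma$ and $\alpha$.
\end{corollary}

Thus every finite $\gamma$ is strictly suboptimal, and a finite variance is enough for the gap to close as $\gamma\to\infty$.

\subsection{The Leading Correction}

Assume now that $\Phi$ has a unique minimizer $\tau_*$, and put
\[
\theta\equiv\frac1{\sigma^2+\tau_*},\qquad\lambda\equiv\alpha\theta .
\]
For each $\sigma$ this excludes at most countably many $\alpha$. Indeed, $\CRS$ is concave in $\alpha$, and each minimizer $\tau$ gives a supergradient $\frac12\log(1+\tau/\sigma^2)$.

\begin{theorem}[Exact Asymptotics of the Loss]\label{thm:exact}
Let $m/n\to\alpha\in(0,\infty)$ and assume that $\Phi$ has a unique minimizer. Let $\matA_n$ be admissible with i.i.d.\ entries, whose law may depend on $n$, and assume \eqref{eq:lindcond}. Then
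\[
\Delta(\matA_n)=(1+o(1))\;m\,\Big\{I\Big(\lambda+\frac\theta n\Big)-\E\, I\Big(\lambda+\frac{\theta A_{11}^2}n\Big)\Big\}.
\]
\end{theorem}

This formula covers dense, heavy-tailed and sparse signatures. With a finite fourth moment it takes a simpler form.

\begin{corollary}[Leading Constants]\label{cor:const}
In the setting of Corollary~\ref{cor:sparse}, assume that $\E\xi^4<\infty$ and that $\Phi$ has a unique minimizer. Let $B\equiv-\lambda^2I''(\lambda)/(2\alpha)>0$. Then
\begin{gather*}
\lim_{n\to\infty}n\,\Delta(\matA_n)=B\,(\E\xi^4-1),\\
\lim_{\gamma\to\infty}\limsup_{n\to\infty}\Big|\gamma\big\{\CRS(\alpha,\sigma)-\E[C_n(\gamma^{-1/2}\matA^\gamma_n)]\big\}-B\,\E\xi^4\Big|=0 .
\end{gather*}
For binary symbols, $B=\frac{\lambda^2}{4\alpha}\E[\cosh^{-4}(\lambda+\sqrt\lambda Z_1)]$.
\end{corollary}

At a phase transition we obtain the order of the loss but not the constant. We do not compute the sparse capacity at fixed $\gamma$, and we do not revisit the other models of \cite{KM}.

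\section{Proof of Theorem~\ref{thm:lind}}\label{sec:proof1}

Put $t_0=1/n$. Call a real random variable $a$ \emph{normalized} if $\E a=0$ and $\E a^2=t_0$. Call it \emph{binary} if it is uniform on $\{\pm\sqrt{t_0}\}$. A binary row is a row of $n$ independent binary entries. For $a$ normalized, $\rho$ binary and $h:\reals\to\reals$, let
\[
D_ah\equiv\E h(\rho)-\E h(a),\qquad v(a)\equiv\E\,w(a^2),\qquad w(t)\equiv\frac{(t-t_0)^2}{1+t}.
\]
We write $h^\ev$ and $h^\od$ for the even and odd parts of $h$.

\begin{lemma}\label{lem:one}
Let $a$ be normalized, and let $h$ and $h_k$ be smooth.
\begin{enumerate}
\item[(i)] $|D_ah|\le\max(\|h''\|_\infty,\|h'''\|_\infty)\sqrt{2v(a)/n}$.
\item[(ii)] If $h$ is even, then $|D_ah|\le3\max(\|h''\|_\infty,\|h^{(4)}\|_\infty)\,v(a)$.
\item[(iii)] Let the $h_k$ be even, with derivatives of orders $1$ to $5$ bounded uniformly in $k$. Suppose that $h_k(s)-h_k(0)\to0$ for every $s$. Then $h_k''(0)\to0$, and $|D_ah_k|\le\eta_kv(a)$ for a sequence $\eta_k\to0$ that does not depend on $n$ or $a$.
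\item[(iv)] Let $F$ be continuous and concave on $[0,\infty)$, with $F''\le-2\kappa<0$ on $(0,2)$. Then $F(t_0)-\E F(a^2)\ge\kappa\,v(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $s_0=\sqrt{t_0}$. Let $q$ be the quadratic polynomial that agrees with $h$ at $0$ and $\pm s_0$. Then $\E h(\rho)=\E q(\rho)=\E q(a)$. In terms of divided differences,
\[
h(s)-q(s)=h[0,s_0,-s_0,s]\,s\,(s^2-t_0)=\big(h[s_0,-s_0,s]-h[s_0,-s_0,0]\big)(s^2-t_0).
\]
Hence $|h(s)-q(s)|\le\max(\|h''\|_\infty,\|h'''\|_\infty)\min(|s|,1)\,|s^2-t_0|$. Now use the Cauchy--Schwarz inequality and $\min(s^2,1)(1+s^2)\le2s^2$.

(ii) Write $h(s)=F(s^2)$ and $Q(t)=F(t_0)+F'(t_0)(t-t_0)-F(t)$, so that $D_ah=\E Q(a^2)$. For $s>0$,
\[
F'(s^2)=\frac12\int_0^1h''(xs)\,\de x,\qquad F''(s^2)=\frac1{4s}\int_0^1x\,h'''(xs)\,\de x .
\]
Suppose that $|h''|,|h^{(4)}|\le\eta$ on $[-S,S]$, where $S\ge2$. Since $h'''(0)=0$, we get $|F'|\le\eta/2$ and $|F''|\le\eta/12$ on $(0,S^2]$. Also $(t-t_0)^2\le3w(t)$ for $t\le2$, and $t-t_0\le3w(t)$ for $t\ge2$. Therefore $|Q|\le3\eta w$ on $[0,S^2]$. Letting $S\to\infty$ proves (ii).

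(iii) In the same setting, suppose also that $|h'|\le K$ on $\reals$. For $t>S^2$ we have $|F(t)-F(t_0)|\le K(t-t_0)/S$. Thus $|Q|\le3(\eta+K/S)w$ on $[0,\infty)$. By the Arzel\`a--Ascoli theorem, $h_k''$ and $h_k^{(4)}$ tend to zero uniformly on $[-S,S]$. Let $k\to\infty$ and then $S\to\infty$.

(iv) Define $Q$ from $F$ as in (ii). It is convex, vanishes at $t_0$, and is at least $\kappa(t-t_0)^2$ on $[0,2]$. By convexity, $Q(t)\ge\kappa(2-t_0)(t-t_0)$ for $t\ge2$. In both ranges $Q\ge\kappa w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lind}]
Let $a_{ij}=A_{ij}/\sqrt n$, $v_{ij}=v(a_{ij})$, $D_{ij}=D_{a_{ij}}$ and $V_r=\sum_cv_{rc}$. Then $\sum_rV_r=nV$. Order the entries row by row. Consider the matrix whose entries before $(r,c)$ are the $a_{ij}$, whose entry $(r,c)$ is $s$, and whose later entries are independent and binary. Let $\varphi_{rc}(s)$ be the expectation of $f$ at this matrix. Then
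\begin{equation}\label{eq:tele}
\E f(n^{-1/2}\matR_n)-\E f(n^{-1/2}\matA_n)=\sum_{r=1}^mT_r,\qquad T_r\equiv\sum_{c=1}^nD_{rc}\varphi_{rc}.
\end{equation}
Lemma~\ref{lem:one}(ii) gives
\begin{equation}\label{eq:even}
\sum_c|D_{rc}\varphi^\ev_{rc}|\le3LV_r .
\end{equation}

For the odd part, let $u$ be the rest of row $r$ and $u'$ the rest of column $c$. Average $f$ over the entries outside this row and column, and let $F(s,u,u')$ be the odd part in $s$ of the result. Changing the sign of row $r$ shows that $F$ is odd in $u$. Changing the sign of column $c$ shows that it is odd in $u'$. Let $\rho,\rho'$ be independent vectors of independent binary entries. Then
\[
\varphi_{rc}^\od(s)=\E\big[F(s,u,u')-F(s,\rho,u')-F(s,u,\rho')+F(s,\rho,\rho')\big],
\]
because each of the last three terms has mean zero.

Pass from $u$ to $\rho$, and from $u'$ to $\rho'$, one entry at a time. This gives
\[
D_{rc}\varphi^\od_{rc}=\sum_{j<c}\sum_{i<r}D_{rc}D_{rj}D_{ic}F_{ij}.
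\]
Here $F_{ij}$ is an average of $F$ over all entries except $(r,c)$, $(r,j)$ and $(i,c)$, and each operator acts on its own entry. Apply Lemma~\ref{lem:one}(i) in each of the three variables. Only derivatives of orders $6$ to $9$ occur, so the $(i,j)$ term is at most $3Ln^{-3/2}\sqrt{v_{rc}v_{rj}v_{ic}}$ in absolute value. By the Cauchy--Schwarz inequality,
\[
\sum_j\sqrt{v_{rj}}\le\sqrt{nV_r},\qquad \sum_c\sqrt{v_{rc}}\sum_i\sqrt{v_{ic}}\le\sqrt{V_r}\,\sqrt{mnV}.
\]
Therefore
\begin{equation}\label{eq:odd}
\sum_c|D_{rc}\varphi_{rc}^\od|\le3LV_r\sqrt{mV/n}.
\end{equation}
Summing \eqref{eq:even} and \eqref{eq:odd} over $r$ proves the theorem.
\end{proof}

\section{Proofs of statements from Section~\ref{sec:appl}}\label{sec:proof2}

We use the decomposition \eqref{eq:tele} with $f=\cI$. We first bound the derivatives of $\cI$. We then show that the symbols are weakly correlated under the posterior, and deduce that $\varphi_{rc}(s)$ is close to a strictly concave function of $s^2$. The sign of the loss comes from this concavity. Throughout, $K$ denotes a constant that depends only on $P_X$, $\sigma$ and an upper bound on $m/n$.

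Let $\mu$ be a probability measure on $[-b,b]^n$. We write $\langle\,\cdot\,\rangle$ for the average over independent samples $x,x^1,x^2$ from $\mu$. Its mean is $\hx$, its covariance matrix is $\Sigma$, and its $c$-th marginal is $\mu_c$. With $\|\cdot\|_F$ the Frobenius norm, define
\[
\tau(\mu)\equiv\frac{\Tr\Sigma}n,\qquad
\delta(\mu)\equiv\frac{\|\Sigma\|_F}n+\Big\langle\Big|\frac{\|x\|^2}n-1\Big|\Big\rangle,\qquad
\psi_\mu(u)\equiv I(x;\,u\cdot x+\sigma Z_1).
\]
Random matrices are always independent of $X$ and of the noise. The \emph{posterior} of $M$ is the law $\mu$ of $X$ given $(M,Y)$. For a posterior with i.i.d.\ symbols, the second term of $\delta(\mu)$ has expectation $\E|\|X\|^2/n-1|\le Kn^{-1/2}$. By the chain rule, appending an independent row $u$ to $M$ increases $\E\cI$ by $\E\psi_\mu(u)$.

For $x$ with law $\nu$ on $[-b,b]$, let $J(\nu,t)=I(x;\sqrt tx+Z_1)$ and $\mmse(\nu,t)=\E\Var(x\mid\sqrt tx+Z_1)$. We use the identities \cite{GSV,GWSV}
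\begin{equation}\label{eq:immse}
\partial_tJ=\tfrac12\mmse(\nu,t),\qquad
\partial_t^2J=-\tfrac12\E\big[\Var(x\mid\sqrt tx+Z_1)^2\big]\le-\tfrac12\mmse(\nu,t)^2 .
\end{equation}
Likewise $\cI(M)$ is concave in $\sigma^{-2}$, with derivative $\frac12\sum_i\E\Var(M_i\cdot X\mid Y)$, where the $M_i$ are the rows of $M$ \cite{GSV}.

\subsection{Derivatives of the Mutual Information}

\begin{lemma}\label{lem:der}
Let $X$ have any law $\mu$ on $[-b,b]^n$. Then $\cI(M)$ is smooth in $M$. Each partial derivative of order $k\ge1$ is bounded by a constant that depends only on $k$, $b$ and $\sigma$.
\end{lemma}

\begin{proof}
Put $W(x)=(Y-Mx)/\sigma=Z+M(X-x)/\sigma$. Then
\[
\cI(M)=-\frac m2-\E\log\int e^{-\|W(x)\|^2/2}\mu(\de x).
\]
Let $d_j=(X_j-x_j)/\sigma$, so that $|d_j|\le2b/\sigma$. The derivative of $\|W\|^2/2$ in $M_{ij}$ is $W_id_j$. Its second derivatives are $d_jd_l$ or zero, and its higher derivatives vanish. A derivative of order $k$ of the logarithm is therefore a sum of boundedly many products of posterior averages of monomials in the $W_i$ and $d_j$. The total degree in $W$ is at most $k$.

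Since $W-Z$ is bounded locally uniformly in $M$, we may differentiate under the expectation. By H\"older's inequality it remains to bound $\E|W_i(x)|^k$, where $x$ is drawn from the posterior. The pair $(x,Y)$ has the law of $(X,Y)$. Hence $W(x)$ is standard Gaussian for every $M$.
\end{proof}

The noise is symmetric, and the symbols are independent and symmetric. So $\cI$ is unchanged by sign changes of rows and columns. Theorem~\ref{thm:lind} and Lemma~\ref{lem:der} now give the upper bound in Theorem~\ref{thm:main}.

\subsection{Correlations under the Posterior}

Weak correlations are usually obtained by revealing side information \cite{Pinning}, or by averaging over the number of rows \cite{RP}. We cannot afford any additive error, so we need them in the unperturbed model with a prescribed number of rows. The following argument resembles the classical $\sqrt k$ bound on the total influence of a monotone Boolean function. A superscript $\sim i$ refers to the posterior with row $i$ deleted.

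\begin{lemma}\label{lem:dec}
Let $X$ have any law on $[-b,b]^n$, let $M$ be a random matrix, and let $k\ge2$.
\begin{enumerate}
\item[(i)] Let $\cS$ be a set of $k$ rows, each having independent centered entries of variance at most $1/n$. Then, for every coordinate $j$,
\[
\frac1k\sum_{i\in\cS}\E\big[(\hx_j-\hx_j^{\sim i})^2\big]\le\frac K{\log k}.
\]
\item[(ii)] Suppose that $k$ rows of $M$ are binary, independent of each other and of the remaining rows. Then the posterior of $M$ satisfies $\E\|\Sigma\|_F^2\le Kn^2/\sqrt{\log k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Bayes' formula defines $\hx_j(M,y)$ for every $y$. Put $\ell(y)=(X_j-\hx_j(M,y))^2\in[0,4b^2]$. Let $Y^{[i]}$ be $Y$ with $Y_i$ replaced by the pure noise $\sigma Z_i$. Then $\hx_j(M,Y^{[i]})$ is a randomized estimator that uses only $M$ and the outputs other than $Y_i$. Hence
\[
\E\,\ell(Y^{[i]})\ge\E\big[(X_j-\hx_j^{\sim i})^2\big]=\E\,\ell(Y)+\E\big[(\hx_j-\hx_j^{\sim i})^2\big].
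\]

Let $\Theta_i=M_i\cdot X/\sigma$. Given $(M,X)$, passing from $Y$ to $Y^{[i]}$ shifts $Z_i$ by $-\Theta_i$. Thus
\[
\E[\ell(Y^{[i]})-\ell(Y)\mid M,X]=\E[\ell(Y)(L_i-1)\mid M,X],\qquad L_i=e^{-\Theta_iZ_i-\Theta_i^2/2}.
\]
Fix $S>0$. Given $(M,X)$, the variables $(L_i-1)\ind_{\{|\Theta_i|\le S\}}$ are independent and centered, with variance at most $e^{S^2}$. Their sum over $\cS$ therefore has $L^2$ norm at most $\sqrt k\,e^{S^2/2}$. Also $\mathbb P(|\Theta_i|>S)\le b^2/(\sigma^2S^2)$. It follows that
\[
\sum_{i\in\cS}\E\big[(\hx_j-\hx_j^{\sim i})^2\big]\le4b^2\Big(\sqrt k\,e^{S^2/2}+\frac{kb^2}{\sigma^2S^2}\Big).
\]
Take $S^2=\frac12\log k$.

(ii) Append one more binary row $\rho$. Let $Y_+$ be its output and $\hx^+$ the new posterior mean. Put
\[
d=\E\big[\|\hx^+-\hx\|^2\mid M,Y,\rho\big]\le4b^2n.
\]
The $k+1$ binary rows are exchangeable, so (i) gives $\E d\le Kn/\log k$. Conditionally on $(M,Y,\rho)$, we have $\Sigma\rho=\Cov(X,Y_+)=\Cov(\hx^+,Y_+)$. Hence $\|\Sigma\rho\|^2\le d\,(\sigma^2+\rho^\top\Sigma\rho)$. Moreover, $\E[(\rho^\top\Sigma\rho)^2]\le3\E[(\Tr\Sigma/n)^2]\le3b^4$. Therefore
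\[
\frac1n\E\|\Sigma\|_F^2=\E\|\Sigma\rho\|^2\le K(\E d^2)^{1/2}\le\frac{Kn}{\sqrt{\log k}}.\qedhere
\]
\end{proof}

\subsection{The Information in One Chip}

For a measure $\mu$ on $[-b,b]^n$ and a coordinate $c$, define the concave function
\[
\Gamma_{\mu,c}(t)\equiv J\Big(\mu_c,\frac t{\sigma^2+\tau(\mu)}\Big),\qquad t\ge0 .
\]
The next lemma says that, in a new chip, the users other than $c$ act as Gaussian noise of variance $\tau(\mu)$. Its proof uses the two-sample argument of Diaconis and Freedman \cite{DF}. For Gaussian rows and $s=0$, a relation of this kind is central to \cite{RP}.

\begin{lemma}\label{lem:chip}
Let $n\to\infty$ along any sequence, and let $\mu$, $c$ and $u$ depend on $n$. Assume that $\mu$ is deterministic and $\delta(\mu)\to0$. Assume that $u_c=0$, and that the other entries of $u$ are independent and normalized, with $\sum_{j\ne c}v(u_j)\to0$. Put $g(s)=\E\psi_\mu(u+se_c)$, where $e_c$ is the $c$-th unit vector. Then
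\begin{align}
g(s)&=\tfrac12\log\big(1+\tau(\mu)/\sigma^2\big)+\Gamma_{\mu,c}(s^2)+o(1)\quad\text{for each }s,\label{eq:chip0}\\
g''(0)&=\Sigma_{cc}/(\sigma^2+\tau(\mu))+o(1),\label{eq:chip2}\\
D_ag^\ev&=\Gamma_{\mu,c}(t_0)-\E\Gamma_{\mu,c}(a^2)+o(1)\,v(a).\label{eq:chipD}
\end{align}
The last estimate is uniform over normalized $a$.
\end{lemma}

\begin{proof}
To prove \eqref{eq:chip0} we may pass to a subsequence along which $\tau(\mu)\to\tau$ and $\mu_c\to\nu$ weakly. Let $y=x-\hx$. We have
\[
\langle(y^1\cdot y^2)^2\rangle=\|\Sigma\|_F^2,\qquad\langle(\hx\cdot y)^2\rangle\le b^2n\|\Sigma\|_F,\qquad\|y\|^2-\Tr\Sigma=\|x\|^2-\langle\|x\|^2\rangle-2\hx\cdot y .
\]
Since $\delta(\mu)\to0$, it follows that $\|y\|^2/n\to\tau$ and $\|y^1-y^2\|^2/n\to2\tau$ in probability.

Let $z\in\reals^n$ have entries bounded by a fixed constant. By Lemma~\ref{lem:one}(i), making the $u_j$ binary changes $\E e^{{\rm i}u\cdot z}$ by $O(\sum_j\sqrt{v(u_j)/n})=o(1)$. Hence, uniformly in such $z$,
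\begin{equation}\label{eq:clt}
\E e^{{\rm i}u\cdot z}=\prod_{j\ne c}\cos(z_j/\sqrt n)+o(1)=e^{-\|z\|^2/(2n)}+o(1).
\end{equation}
For fixed $u$, let $\pi_u$ be the law of $sx_c+u\cdot y$ under $\mu$, and let $\chi_u$ be its characteristic function. Let $\pi$ be the law of $sx'+\sqrt\tau Z'$, where $x'\sim\nu$ and $Z'$ is an independent standard Gaussian, and let $\chi$ be its characteristic function. Apply \eqref{eq:clt} with $z=\zeta y$ and with $z=\zeta(y^1-y^2)$. This gives $\E\chi_u(\zeta)\to\chi(\zeta)$ and $\E|\chi_u(\zeta)|^2\to|\chi(\zeta)|^2$. Thus $\chi_u(\zeta)\to\chi(\zeta)$ in $L^2$ for every $\zeta$, and $\pi_u\to\pi$ weakly in probability.

For a law $\pi'$ on $\reals$, let $\Psi(\pi')$ be the mutual information of the scalar channel with input law $\pi'$ and noise $\sigma Z_1$. This functional is weakly continuous on the laws with second moment at most $T$. Indeed, the output densities $p$ are uniformly bounded and converge pointwise, and their tails satisfy
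\[
\int_{|y|>S}p\,|\log p|\le K\int_{|y|>S}\sqrt p\le K\sqrt{2(T+\sigma^2)/S}.
\]
The second moment $m_2$ of $\pi_u$ has bounded expectation, so it is tight. Also $0\le\Psi(\pi_u)\le\frac12\log(1+m_2/\sigma^2)$, so $\Psi(\pi_u)$ is uniformly integrable. Consequently
\[
g(s)=\E\Psi(\pi_u)\to\Psi(\pi)=\tfrac12\log(1+\tau/\sigma^2)+J\big(\nu,s^2/(\sigma^2+\tau)\big).
\]
By the same continuity, the right side of \eqref{eq:chip0} has this limit too. This proves \eqref{eq:chip0}.

By Lemma~\ref{lem:der}, both $g(s)$ and $\Gamma_{\mu,c}(s^2)$ have uniformly bounded derivatives in $s$ of orders $1$ to $5$. Apply Lemma~\ref{lem:one}(iii) to $g^\ev(s)-\Gamma_{\mu,c}(s^2)$. Together with \eqref{eq:immse}, this gives \eqref{eq:chip2} and \eqref{eq:chipD}.
\end{proof}

For fixed $s$, the three $o(1)$ terms are bounded for all $\mu$, $u$ and $n$, by Lemmas~\ref{lem:one}(ii) and~\ref{lem:der} and the bound $0\le g(0)\le b^2/(2\sigma^2)$. The lemma holds along every sequence. So, if $\mu$ is random and independent of $u$, these terms are as small as we wish in $L^1$ once $1/n$, $\E\delta(\mu)$ and $\sum_jv(u_j)$ are small enough. We use the lemma in this form.

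\subsection{Sharp Universality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. We use the notation of Section~\ref{sec:proof1} with $f=\cI$, so that $n\Delta(\matA_n)=\sum_rT_r$. After permuting the rows we may assume that $V_1\ge\dots\ge V_m$. By \eqref{eq:even} and \eqref{eq:odd},
\begin{equation}\label{eq:Tr}
|T_r|\le KV_r,\qquad\Big|T_r-\sum_cD_{rc}\varphi_{rc}^\ev\Big|\le K\sqrt V\,V_r .
\end{equation}

Fix $r$. Let $M^{(r)}$ consist of the first $r-1$ rows of $n^{-1/2}\matA_n$ and of $m-r$ binary rows. Let $\mu$ be its posterior. Write $a_r$ for row $r$ of $n^{-1/2}\matA_n$, and $\rho$ for an independent binary row. The chain rule gives
\begin{equation}\label{eq:chain}
T_r=\E\psi_\mu(\rho)-\E\psi_\mu(a_r),\qquad\varphi_{rc}(s)=\E\cI(M^{(r)})+\E\psi_\mu(u+se_c),
\end{equation}
where $u=(a_{r1},\dots,a_{r,c-1},0,\rho_{c+1},\dots,\rho_n)$. If $r\le m-k$, then $n\ge k/\alpha_0$. By Lemma~\ref{lem:dec}(ii), $\E\delta(\mu)$ is then bounded by a quantity that tends to zero as $k\to\infty$.

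The posterior variances are not too small. For $t\le2/\sigma^2$ and every $c$,
\begin{equation}\label{eq:var}
\E\Sigma_{cc}\ge\E\mmse(\mu_c,t)\ge\kappa_0\equiv\tfrac12\mmse\big(P_X,(2\alpha_0+2)/\sigma^2\big)>0 .
\end{equation}
To see this, note that the middle term is the error in estimating $X_c$ from the outputs of $M^{(r)}$ and one scalar observation with signal-to-noise ratio $t$. Revealing the other symbols decreases the error. It leaves a scalar channel with ratio $t+N/\sigma^2$, where $N$ is the squared norm of column $c$. By Markov's inequality, $N\le2\alpha_0$ with probability at least $1/2$. This proves \eqref{eq:var}. Set
\[
\kappa_1=\frac{\kappa_0^2}{4(\sigma^2+3b^2)^2}.
\]

\emph{Step 1: a bound with an additive error.} We claim that for each $\eta>0$ there is $k$ such that
\begin{equation}\label{eq:rough}
T_r\ge\kappa_1V_r-\eta\qquad\text{if }r\le m-k .
\end{equation}
Setting one entry of $\rho$ to zero changes $\psi_\mu(\rho)$ by at most $Kn^{-1/2}$. So, for $k$ large, \eqref{eq:chip0} with $s=0$ gives
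\[
\E\psi_\mu(\rho)\ge\tfrac12\E\log(1+\tau(\mu)/\sigma^2)-\eta/2 .
\]
The Gaussian law maximizes entropy at fixed variance, so $\psi_\mu(a_r)\le\frac12\log(1+a_r^\top\Sigma a_r/\sigma^2)$. Given $\mu$, the off-diagonal part of $a_r^\top\Sigma a_r$ has second moment at most $2\|\Sigma\|_F^2/n^2$. Hence, for $k$ large,
\[
\E\psi_\mu(a_r)\le\tfrac12\E\log\Big(1+\sigma^{-2}\sum_c\Sigma_{cc}a_{rc}^2\Big)+\eta/2 .
\]
Replace the $a_{rc}^2$ by $t_0$ one at a time, which turns the sum into $\tau(\mu)$. The $c$-th replacement increases the right side by $F(t_0)-\E F(a_{rc}^2)$, where
\[
F(t)=\tfrac12\E\log(\sigma^2+W+\Sigma_{cc}t).
\]
Here $W\ge0$ is the sum of the other terms, and $\E[W\mid\mu]\le b^2$. For $t\le2$, Jensen's inequality and \eqref{eq:var} give
\[
-F''(t)=\frac12\E\frac{\Sigma_{cc}^2}{(\sigma^2+W+\Sigma_{cc}t)^2}\ge\frac{\E\Sigma_{cc}^2}{2(\sigma^2+3b^2)^2}\ge2\kappa_1 .
\]
By Lemma~\ref{lem:one}(iv), the increase is at least $\kappa_1v_{rc}$. Summing over $c$ proves \eqref{eq:rough}.

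\emph{Step 2: a bound with a relative error.} We claim that there are $\eta_1>0$ and $k$ such that
\begin{equation}\label{eq:fine}
T_r\ge\tfrac12\kappa_1V_r\qquad\text{if }r\le m-k,\quad V_r\le\eta_1,\quad V\le\eta_1 .
\end{equation}
The function $F=\E\Gamma_{\mu,c}$ is concave. By \eqref{eq:immse} and \eqref{eq:var}, on $(0,2)$ it satisfies
\[
-F''\ge\frac{\kappa_0^2}{2(\sigma^2+b^2)^2}\ge2\kappa_1.
\]
Hence $F(t_0)-\E F(a_{rc}^2)\ge\kappa_1v_{rc}$. The vector $u$ in \eqref{eq:chain} has $\sum_{j\neq c}v(u_j)\le V_r$. For $k$ large and $\eta_1$ small, \eqref{eq:chipD} therefore gives $D_{rc}\varphi^\ev_{rc}\ge\frac34\kappa_1v_{rc}$ for every $c$. If also $K\sqrt{\eta_1}\le\kappa_1/4$, then \eqref{eq:fine} follows from \eqref{eq:Tr}.

\emph{Step 3: summing over rows.} Let $\eta=\kappa_1\eta_1/(4\max(1,\alpha_0))$, and take $k$ large enough for both steps. Suppose first that $V\le\eta_1$. Then $T_r\ge\kappa_1V_r/2$ for all $r\le m-k$, by \eqref{eq:fine} if $V_r\le\eta_1$ and by \eqref{eq:rough} otherwise. If $V>\eta_1$, we use \eqref{eq:rough} for all $r\le m-k$, and the errors add up to at most $m\eta\le\kappa_1nV/4$.

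By our ordering of the rows, $\sum_{r>m-k}V_r\le(k/m)\,nV$. For these last rows we use $|T_r|\le KV_r$. In both cases we obtain
\[
\sum_rT_r\ge\Big[\frac{\kappa_1}2\Big(1-\frac km\Big)-\frac{\kappa_1}4-\frac{Kk}m\Big]nV .
\]
This is at least $\kappa_1nV/8$ when $m$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:feller}]
Since $V(\matG_n)\le2m/n^2$, Theorem~\ref{thm:main} and \eqref{eq:gauss} give
\begin{equation}\label{eq:binlim}
\E[C_n(n^{-1/2}\matR_n)]\to\CRS(\alpha,\sigma).
\end{equation}
By Theorem~\ref{thm:main} again, the bound on the upper limit holds, and convergence is equivalent to $V(\matA_n)\to0$. Let $\Lambda_n(\epsilon)$ be the left side of \eqref{eq:lindcond}. From $w(t)\le\min(t,t^2)+n^{-2}$ we get
\[
V(\matA_n)\le\Lambda_n(\epsilon)+\frac mn\Big(\epsilon^2+\frac1n\Big).
\]
Conversely, if $t>\epsilon^2\ge2/n$, then $w(t)\ge t\epsilon^2/(4+4\epsilon^2)$. So $V(\matA_n)\ge\Lambda_n(\epsilon)\epsilon^2/(4+4\epsilon^2)$ for large $n$. Thus $V(\matA_n)\to0$ is equivalent to \eqref{eq:lindcond}.
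\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
For $n\ge\gamma$ the matrix $\sqrt{n/\gamma}\,\matA_n^\gamma$ is admissible. By dominated convergence,
\begin{equation}\label{eq:Vsparse}
V\big(\sqrt{n/\gamma}\,\matA_n^\gamma\big)=\frac mn\Big\{\frac{1-\gamma/n}n+\E\frac{(\xi^2-\gamma/n)^2}{\gamma+\xi^2}\Big\}\longrightarrow\alpha\,\E\frac{\xi^4}{\gamma+\xi^2}.
\end{equation}
Apply Theorem~\ref{thm:main} with $\alpha_0=2\alpha$, and use \eqref{eq:binlim}.
\end{proof}

\subsection{The Leading Correction}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here $V\to0$, and $v_{ij}=V/m$ for all $i,j$. Fix $\epsilon\in(0,1)$. We will show that, for arbitrary sequences $r=r_n\le(1-\epsilon)m$ and $c=c_n$,
\begin{equation}\label{eq:claim}
\varphi_{rc}(s)-\varphi_{rc}(0)\to I(\lambda+\theta s^2)-I(\lambda)\qquad\text{for every }s .
\end{equation}

This implies the theorem. The function $h(s)=I(\lambda+\theta s^2)$ is the mutual information of the $2\times1$ matrix $\sigma(\sqrt\lambda,\sqrt\theta s)^\top$, so its derivatives are bounded by Lemma~\ref{lem:der}. Lemma~\ref{lem:one}(iii) then gives $D_{rc}\varphi^\ev_{rc}=D_{11}h+o(1)\,V/m$, uniformly in $c$ and in $r\le(1-\epsilon)m$. For the other rows the error is at most $KV/m$ per entry, by Lemma~\ref{lem:one}(ii). By \eqref{eq:odd}, the odd parts contribute $O(nV^{3/2})$ to \eqref{eq:tele}. Since $\epsilon$ is arbitrary,
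\[
\Delta(\matA_n)=m\,D_{11}h+o(1)\,V.
\]
As $I''<0$, Lemma~\ref{lem:one}(iv) shows that $mD_{11}h$ is at least a positive constant times $V$. So the error is a relative one.

We turn to \eqref{eq:claim}. Let $M$ be $M^{(r)}$ with column $c$ replaced by independent binary entries. For $p\in[0,1]$ and $t\ge0$, form $M(p,t)$ by multiplying column $c$ of $M$ by $\sqrt p$ and then appending the row $\sigma\sqrt t\,e_c$. Put $U(p,t)=\E\cI(M(p,t))$. Fix $p>0$ and $t\geq 0$, and let $\mu$ be the posterior of $M(p,t)$. Below, $i$ ranges over the $m-1$ rows of $M(p,t)$ that come from $M$.

\emph{Step 1: the posterior variance concentrates.} We claim that
\begin{equation}\label{eq:conc}
\E\big[\delta(\mu)+|\tau(\mu)-\tau_*|\big]\to0,\qquad\frac1m\sum_i\E\big[\delta(\mu^{\sim i})+|\tau(\mu^{\sim i})-\tau_*|\big]\to0 .
\end{equation}
The matrix $M$ has at least $\epsilon m$ binary rows. Scaling column $c$ is the same as scaling $X_c$, and scaling $X_c$ changes $\|\Sigma\|_F$ by $O(\sqrt n)$. So Lemma~\ref{lem:dec}(ii) gives $\E\delta(\mu)\to0$.

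By Lemma~\ref{lem:dec}(i), the average over $i$ of $\E\|\hx-\hx^{\sim i}\|^2$ is $o(n)$. The law of total covariance gives
\[
\E\|\Sigma^{\sim i}\|_F\le\E\|\Sigma\|_F+\E\|\hx-\hx^{\sim i}\|^2 .
\]
Also, for any posterior, $\tau$ is within $Kn^{-1/2}$ of $1-\|\hx\|^2/n$ in $L^1$. Hence
\begin{equation}\label{eq:loo}
\frac1m\sum_i\E\big[\delta(\mu^{\sim i})+|\tau(\mu^{\sim i})-\tau(\mu)|\big]\to0 .
\end{equation}
It remains to prove that $\tau(\mu)\to\tau_*$ in probability.

For any matrix, $\cI=I(X_c;Y)+I(X;Y\mid X_c)$. The second term does not depend on column $c$. The first is at most the squared norm of that column divided by $2\sigma^2$. Hence $U(p,t)=\E\cI(M)+O(1)$. Since $V(\sqrt nM)\le V\to0$, Theorem~\ref{thm:main} and \eqref{eq:binlim} give $U(p,t)/n\to\CRS(\alpha,\sigma)$. The same argument applies at any other noise level. If we delete $\lfloor\beta n\rfloor$ of the rows that were binary in $M$, where $0<\beta<\epsilon\alpha$, it gives the limit $\CRS(\alpha-\beta,\sigma)$.

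Since $\tau_*$ is the unique minimizer, the partial derivatives of $\CRS$ exist and equal those of $\Phi$ at $\tau_*$. Using $\tau_*=2I'(\lambda)$, we find
\[
\frac{\partial\CRS}{\partial\alpha}=\frac12\log\Big(1+\frac{\tau_*}{\sigma^2}\Big),\qquad
\frac{\partial\CRS}{\partial(\sigma^{-2})}=\frac\alpha2\,q(\tau_*),\qquad q(x)\equiv\frac{\sigma^2x}{\sigma^2+x}.
\]
Each derivative yields one inequality.

First append to $M(p,t)$ a binary row with its $c$-th entry multiplied by $\sqrt p$. By Lemma~\ref{lem:der} and \eqref{eq:chip0}, this increases $\E\cI$ by $\frac12\E\log(1+\tau(\mu)/\sigma^2)+o(1)$. Conditioning reduces entropy, so the increments produced by successive i.i.d.\ rows are nonincreasing. The new increment is thus at most the average of the previous $\lfloor\beta n\rfloor$ increments. Letting $n\to\infty$ and then $\beta\to0$, we get
\begin{equation}\label{eq:ineq1}
\limsup_n\E\log(\sigma^2+\tau(\mu))\le\log(\sigma^2+\tau_*).
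\end{equation}

Next let $M_i$ be row $i$ of $M(p,t)$. Concavity in $\sigma^{-2}$ implies that the derivatives in $\sigma^{-2}$ converge. The appended row contributes $O(1)$, so
\[
\frac1m\sum_i\E\Var(M_i\cdot X\mid M,Y)\to q(\tau_*).
\]
Given the other outputs, estimate $M_i\cdot X$ linearly from $Y_i$. This bounds the $i$-th term by $\E q(M_i^\top\Sigma^{\sim i}M_i)$. The function $q$ is concave and increasing, and $M_i$ is independent of $\mu^{\sim i}$. So the bound is at most $\E q(\tau(\mu^{\sim i}))$. By \eqref{eq:loo},
\begin{equation}\label{eq:ineq2}
\liminf_n\E\, q(\tau(\mu))\ge q(\tau_*).
\end{equation}

Let $\Xi=\log\frac{\sigma^2+\tau(\mu)}{\sigma^2+\tau_*}$. Then \eqref{eq:ineq1} says that $\limsup\E\Xi\le0$, and \eqref{eq:ineq2} says that $\limsup\E e^{-\Xi}\le1$. Hence the nonnegative variable $e^{-\Xi}-1+\Xi$ tends to zero in mean. So $\Xi\to0$ in probability, and \eqref{eq:conc} follows.

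\emph{Step 2: user $c$ sees a scalar channel.} We trade column $c$ for a scalar observation. This is a one-user version of the interpolation in \cite{KoMa}, and it gives a form of the decoupling principle of \cite{GV}. By \eqref{eq:immse}, $\partial_tU=\frac12\E\Sigma_{cc}$.

Let $g_i(s)$ be the value of $\E\cI(M(p,t))$ when entry $(i,c)$ is set to $s$. With $\rho$ a binary variable, the mean value theorem gives
\[
\partial_pU=\frac1{2\sqrt p}\sum_i\E[\rho\,g_i'(\sqrt p\,\rho)]=\frac1{2n}\sum_ig_i''(s_i)\qquad\text{for some }|s_i|\le n^{-1/2}.
\]
By Lemma~\ref{lem:der}, $|\partial_pU|\le K$ and $g_i''(s_i)=g_i''(0)+O(n^{-1/2})$. Up to an additive constant, $g_i$ is the expectation of the function $g$ of Lemma~\ref{lem:chip} for the measure $\mu^{\sim i}$. So \eqref{eq:chip2} and \eqref{eq:conc} give
\[
\partial_pU=\frac\theta{2n}\sum_i\E\Sigma_{cc}^{\sim i}+o(1).
\]
Now $\E\Sigma_{cc}^{\sim i}-\E\Sigma_{cc}=\E[(\hx_c-\hx_c^{\sim i})^2]$, whose average over $i$ tends to zero by Lemma~\ref{lem:dec}(i). Therefore, at each fixed $(p,t)$ with $p>0$,
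\[
\partial_pU=\lambda\,\partial_tU+o(1).
\]
Integrate along $p\mapsto(p,\,t+(1-p)\lambda)$. By bounded convergence, $U(1,t)=U(0,t+\lambda)+o(1)$. When $p=0$, user $c$ is separated from the others, so $U(0,t)=U(0,0)+I(t)$. We conclude that
\begin{equation}\label{eq:decouple}
U(1,t)-U(1,0)\to I(\lambda+t)-I(\lambda).
\end{equation}

\emph{Step 3: proof of \eqref{eq:claim}.} Now let $\mu$ be the posterior of $M$, which is the case $p=1$, $t=0$. The left side of \eqref{eq:decouple} equals $\E J(\mu_c,t)$. In the definition of $\varphi_{rc}(s)$, replace the other entries of row $r$ and of column $c$ by binary ones. By Lemmas~\ref{lem:one}(i) and~\ref{lem:der}, the change is at most $K(m+n)\sqrt{V/(mn)}=o(1)$. So \eqref{eq:chip0} and \eqref{eq:conc} give
\[
\varphi_{rc}(s)-\varphi_{rc}(0)=\E\,\Gamma_{\mu,c}(s^2)+o(1)=\E J(\mu_c,\theta s^2)+o(1),
\]
where we used $0\le\partial_tJ\le b^2/2$. Together with \eqref{eq:decouple}, this proves \eqref{eq:claim}.
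\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Let $F(t)=I(\lambda+\theta t)$. By Taylor's formula, for normalized $a$,
\[
F(t_0)-\E F(a^2)=\E\big[(a^2-t_0)^2H(a^2,t_0)\big].
\]
Here $H$ is bounded, and $H(t,t_0)\to-F''(0)/2=B/\alpha$ as $t,t_0\to0$. Take $a=\xi/\sqrt n$. Theorem~\ref{thm:exact} and dominated convergence give the first limit.

For the second limit, consider any sequence of pairs $(\gamma,n)$ along which $\gamma\to\infty$ and $\gamma/n\to0$. The equality in \eqref{eq:Vsparse} shows that $V\to0$. So Theorem~\ref{thm:exact} applies along this sequence, and
\[
\gamma\,\Delta\big(\sqrt{n/\gamma}\,\matA_n^\gamma\big)=(1+o(1))\frac mn\,\E\big[(\xi^2-\gamma/n)^2H(\xi^2/\gamma,t_0)\big]+O(\gamma/n)\longrightarrow B\,\E\xi^4 .
\]
If the stated double limit failed, it would fail along such a sequence. By \eqref{eq:binlim}, we could take each $n$ so large that also $\gamma\,|\E[C_n(n^{-1/2}\matR_n)]-\CRS(\alpha,\sigma)|\to0$. This contradicts the last display. The formula for $B$ with binary symbols follows from \eqref{eq:immse}.
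\end{proof}

\end{document}
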